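\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
\begin{Large}
Fracture and delamination of a thin film\\ on a brittle bonding layer
\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[0.8cm]
\end{center}

\begin{abstract}
A brittle, linearly elastic film of thickness $h$ is attached to a rigid substrate by a soft and brittle layer of thickness $t$. We compute the $\Gamma$-limit of the three-dimensional Griffith energy as $h,t\to0$, for arbitrary elasticity tensors, arbitrary cracks and all thickness ratios. The limit couples a Blake-Zisserman plate energy to a debonding law given by a cell formula. If the layer is isotropic with nonnegative Poisson ratio and $t\ll\sqrt h$, this law is a truncated quadratic. For these materials, the case $t=h$ proves a conjecture of Babadjian and Henao. The scale $\sqrt h$ is sharp: for $t\gg\sqrt h$ the truncated quadratic law is false for every isotropic layer.
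\end{abstract}

\tableofcontents

\section{Introduction}

A strained coating on a stiff substrate can release energy in two ways. It can break along transverse cracks, or it can detach. The competition between these mechanisms produces the crack networks and peeling patterns seen in paints, glazes and protective layers, see \cite{HS,XH}. Our subject is the derivation of a two-dimensional theory for both mechanisms from three-dimensional brittle fracture.

Following \cite{LB14,BH}, we consider a film $\omega\times(0,h)$ on top of a bonding layer $\omega\times[-t,0]$. The displacement $v$ vanishes in the substrate $\{x_3<-t\}$. After division by $h$, its energy is
\begin{equation}\label{eq:Eh}
\begin{split}
\E_h(v)={}&\frac1h\int_{\omega\times(0,h)}Q_f(e(v))\dd x+\frac{\kappa_f}{h}\,\Hm^2\big(J_v\cap(\omega\times(0,h))\big)\\
&+t\int_{\omega\times(-t,0)}Q_b(e(v))\dd x+\kappa_b\,\Hm^2\big(J_v\cap(\omega\times[-t,0])\big).
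\end{split}
\end{equation}
Here $e(v)$ is the linearized strain, $J_v$ is the crack set, $Q_f,Q_b$ are positive definite quadratic forms and $\kappa_f,\kappa_b>0$. The prefactors make stretching and cracking of the film, shearing of the layer and delamination contribute at the same order. The layer is isotropic if
\begin{equation}\label{eq:iso}
Q_b(E)=\mu|E|^2+\tfrac{\lambda}{2}(\tr E)^2,\qquad \mu>0,\quad 3\lambda+2\mu>0 .
\end{equation}

In the limit the film is described by an in-plane displacement $\bar u$ and a rescaled deflection $w$. An isotropic layer is expected to contribute the energy
\begin{equation}\label{eq:expected}
\int_{\{w=0\}}\min\Big\{\frac\mu2|\bar u|^2,\kappa_b\Big\}\dd x'+\kappa_b\,|\{w\neq0\}| .
\end{equation}
Thus it should act as an elastic foundation up to a threshold, and then break along a horizontal plane.

A one-dimensional model of this kind is studied in \cite{LB13}; for an earlier asymptotic analysis of debonding see \cite{BFF}. Le\'on Baldelli, Babadjian, Bourdin, Henao and Maurini \cite{LB14} derived the truncated quadratic law by $\Gamma$-convergence for scalar displacements and proposed its vectorial counterpart. Babadjian and Henao \cite{BH} studied the vectorial problem with $t=h$. They derived the elastic foundation in the absence of cracks and, under an $L^\infty$ bound, the limit of a free brittle film. For the coupled problem they gave an upper bound and conjectured that it is optimal, that is, that \eqref{eq:expected} is correct \cite[Section~6]{BH}. Free brittle plates are by now better understood. Almi and Tasso \cite{AT} removed the $L^\infty$ bound, nonlinear plates with voids are treated in \cite{SS,FKZ}, and Korn inequalities on thin cracked domains are studied in \cite{Ha}. To our knowledge the coupled vectorial problem has remained open.

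The difficulty is that the layer can carry a positive density of small cracks. In the scalar case it suffices to look at vertical lines, each of which is either cut or sheared. In elasticity, a vertical line only controls the vertical component of $v$. Oblique lines also see the horizontal component, but they can be cut by oblique cracks whose total area is less than that of a flat crack. Moreover, the film can rise by an amount of order one, which vanishes on the scale of $w$, and so unload a whole family of oblique lines.

We determine the $\Gamma$-limit of \eqref{eq:Eh} for all materials and all $t=t_h\to0$ (Theorem~\ref{theo:main}). The layer contributes a term of the form \eqref{eq:expected}, with a density $g_\gamma$ that is given by a cell formula and depends on $\gamma=\lim h/t^2\in[0,\infty]$. We then show (Theorem~\ref{theo:law}) that for an isotropic layer with $\lambda\ge0$
\[
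g_\infty(\xi)=\min\Big\{\frac\mu2|\xi|^2,\kappa_b\Big\}.
\]
This proves the conjecture for $\lambda\geq0$ and extends it to all $t\ll\sqrt h$. For $t\gg\sqrt h$ the formula fails, because a periodic pattern of detached and rotated segments has lower energy. Its natural analogue also fails for some anisotropic layers, even if $t=h$. For isotropic layers with $\lambda<0$ the $\Gamma$-limit is identified by the cell formula, but we do not evaluate $g_\infty$.

We end the introduction with a description of the proof. We adapt the method of Santilli and Schmidt \cite{SS}, which builds on \cite{FJM}. They tile a plate by cubes of side $h$, use the surface energy to bound the number of bad cubes, and approximate the deformation by a rigid motion on each good cube. We use this scheme to find the boundary values that the film imposes on the layer. Our cells are flat blocks of a width $s\gg h$, and the rigid motions come from the Korn inequality of \cite{CCS}. On a good block the vertical displacement is affine up to an error of order $s^2/h$, which explains the threshold $t\sim\sqrt h$.

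Below this threshold the layer is locally subject to a constant displacement $\eta\in\R^3$, whose third component is invisible in the limit. We then slice the layer along two orthogonal directions. Slicing is a standard tool, also used in \cite{BH}. The new point is to choose the directions at $45$ degrees to $\eta$, so that they vary from block to block. With this choice both the elastic and the surface estimate are sharp.

\section{Notation and preliminaries}\label{sec:prelim}

We write $x=(x',x_3)$ for points of $\R^3$, $E'$ for the upper left $2\times2$ block of a matrix $E$, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. A $2\times2$ matrix is identified with its extension by zero. The Lebesgue measure of a set $A$ is $|A|$. We put $Y=(0,1)^2$ and $\hat Y=Y\times(0,1)$. A rigid motion is an affine map $a$ with $e(a)=0$.

We use the space $GSBD^2(U)$ of \cite{DM}. Its elements $v$ have an approximate symmetric gradient $e(v)\in L^2(U)$ and a rectifiable jump set $J_v$ of finite area, with normal $\nu$. They have traces on Lipschitz boundaries, defined as approximate limits. Two such functions can be glued along a Lipschitz interface, and the additional jump set is the set where their traces differ. The space is invariant under $v\mapsto M^Tv(M\,\cdot)$ for invertible matrices $M$. We need three further results, in which $U\subset\R^3$ is a bounded Lipschitz set.
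\medskip

\noindent{\bf Slicing} \cite[Sections 5, 8 and 9]{DM}. Let $|\tau|=1$. On almost every line parallel to $\tau$, the function $v\cdot\tau$ is locally in $SBV$. Its derivative has density $\tau\cdot e(v)\tau$, it jumps only at points of $J_v$, and its one-sided limits are given by the traces of $v$. The set of lines that meet $J_v$ has measure at most $\int_{J_v}|\nu\cdot\tau|\dd\Hm^2$ in $\tau^\perp$.
\medskip

\noindent{\bf Compactness} \cite{CC}. Suppose $\|e(v_k)\|_{L^2(U)}+\Hm^2(J_{v_k})$ is bounded. Then, for a subsequence, there is $v\in GSBD^2(U)$, vanishing on the set $N$ where $|v_k|\to\infty$, such that
\begin{equation}\label{eq:CC}
v_k\to v\text{ a.e.\ in }U\setminus N,\qquad e(v_k)\rightharpoonup e(v)\text{ in }L^2(U\setminus N),\qquad \Hm^2(J_v)\le\liminf_k\Hm^2(J_{v_k}).
\end{equation}

\noindent{\bf Korn's inequality} \cite{CCS}. For $v\in GSBD^2(\hat Y)$ there are $\tilde v\in H^1(\hat Y;\R^3)$ and a set $G\subset\hat Y$ of finite perimeter such that $\tilde v=v$ outside $G$ and
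\begin{equation}\label{eq:CCS}
\|e(\tilde v)\|_{L^2}\le C\|e(v)\|_{L^2},\qquad |G|+\Hm^2(\partial^*G)\le C\Hm^2(J_v).
\end{equation}
Here $\partial^*G$ is the essential boundary in $\R^3$, so the traces of $v$ and $\tilde v$ agree a.e.\ on $\partial\hat Y\setminus\partial^*G$. It is also shown in \cite{CCS} that $GSBD^2$ functions, in any dimension, are approximately differentiable a.e. They therefore agree with $C^1$ functions outside sets of arbitrarily small measure \cite[3.1.16]{Fe}.

\section{Models and main results}\label{sec:results}

Let $\omega\subset\R^2$ be a bounded Lipschitz domain and $\Omega=\omega\times(0,1)$. Let $Q_f,Q_b$ be positive definite quadratic forms on $\R^{3\times3}_{\rm sym}$. We fix a sequence $h\to0$ and thicknesses $t=t_h\to0$ such that
\[
\gamma=\lim_{h\to0}\frac{h}{t^2}\in[0,\infty]
\]
exists. A displacement is \emph{admissible} if $v\in GSBD^2(\omega\times(-2t,h))$ and $v=0$ for $x_3<-t$. Its energy $\E_h(v)$ is given by \eqref{eq:Eh}. No contact condition is imposed. We denote by $\F_h(v,A)$ the first line of \eqref{eq:Eh} with $\omega$ replaced by $A$. The \emph{rescaled displacement} of the film is
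\[
u(x)=\big(v'(x',hx_3),\,h\,v_3(x',hx_3)\big),\qquad x\in\Omega .
\]

Limiting displacements belong to the Kirchhoff-Love space
\[
KL(\Omega)=\big\{u\in GSBD^2(\Omega): e(u)e_3=0\text{ a.e.},\ \nu_3=0\ \ \Hm^2\text{-a.e.\ on }J_u\big\}.
\]
By \cite{AT} (and \cite{BH} for bounded $u$), each $u\in KL(\Omega)$ has the form
\[
u(x)=\big(\bar u(x')-(x_3-\tfrac12)\nabla w(x'),\,w(x')\big),
\]
where $w$ is approximately differentiable a.e.\ and $\bar u,\nabla w\in GSBD^2(\omega)$. Moreover $J_u=S_u\times(0,1)$ up to a null set, with $S_u=J_{\bar u}\cup J_w\cup J_{\nabla w}$. For $M\in\R^{2\times2}_{\rm sym}$ we set
\[
Q_2(M)=\min_{b\in\R^3}Q_f(M+b\odot e_3).
\]
The minimizer $b(M)$ is linear in $M$.

The layer enters only through its least energy for given values at the top. For a bounded Lipschitz set $A\subset\R^2$ and a measurable map $f:A\to\R^3$ we define
\begin{equation}\label{eq:B}
\B_t(f,A)=\inf_\phi\Big\{t\int Q_b(e(\phi))\dd x+\kappa_b\Big(\Hm^2(J_\phi)+|\{\phi(\cdot,0)\neq f\}|+|\{\phi(\cdot,-t)\neq0\}|\Big)\Big\},
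\end{equation}
where $\phi$ ranges over $GSBD^2(A\times(-t,0))$. For $\xi\in\R^2$, $\delta>0$ and $\zeta\in H^2(Y)$ let
\[
I_{\gamma,\delta}(\xi,\zeta)=\B_\delta\big((\xi,\zeta),Y\big)+\frac{\gamma^2\delta^4}{12}\int_YQ_2(\nabla^2\zeta)\dd x' .
\]
We use the convention $\infty\cdot0=0$, so for $\gamma=\infty$ only affine $\zeta$ have finite energy. The \emph{debonding law} is
\begin{equation}\label{eq:g}
g_\gamma(\xi)=\lim_{\delta\to0}m_{\gamma,\delta}(\xi),\qquad m_{\gamma,\delta}(\xi)=\inf_{\zeta\in H^2(Y)}I_{\gamma,\delta}(\xi,\zeta).
\end{equation}
The limit exists by Lemma~\ref{lem:cell} below. The limiting functional is
\begin{align*}
\E(u)={}&\int_\omega Q_2(e(\bar u))+\frac1{12}Q_2(e(\nabla w))\dd x'+\kappa_f\Hm^1(S_u)\\
&+\int_{\{w=0\}}g_\gamma(\bar u)\dd x'+\kappa_b|\{w\neq0\}|
\end{align*}
for $u\in KL(\Omega)$, and $\E(u)=\infty$ for all other measurable $u:\Omega\to\R^3$. Its first line equals $\F(u):=\int_\Omega Q_2(e(u)')\dd x+\kappa_f\Hm^2(J_u)$.

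\begin{theorem}\label{theo:main}
Let $\gamma\in[0,\infty]$.
\begin{itemize}
\item[(i)] If $v_h$ are admissible and their rescalings $u_h$ converge to $u$ in measure on $\Omega$, then
\[
\liminf_{h\to0}\E_h(v_h)\ge\E(u).
\]
\item[(ii)] For every $u\in KL(\Omega)$ there are admissible $v_h$ whose rescalings satisfy $\|u_h-u\|_{L^\infty(\Omega)}\to0$ and
\[
\lim_{h\to0}\E_h(v_h)=\E(u).
\]
\end{itemize}
\end{theorem}

An intact layer and a flat crack are both competitors in \eqref{eq:g}. Hence
\begin{equation}\label{eq:flat}
g_0(\xi)\le g_\gamma(\xi)\le g_\infty(\xi)\le g_{\rm flat}(\xi):=\min\Big\{\min_{c\in\R}Q_b\big((\xi,c)\odot e_3\big),\ \kappa_b\Big\}.
\end{equation}
For an isotropic layer, $g_{\rm flat}(\xi)=\min\{\frac\mu2|\xi|^2,\kappa_b\}$. Our second result compares $g_\gamma$ with $g_{\rm flat}$.

\begin{theorem}\label{theo:law}
\begin{itemize}
\item[(i)] If $Q_b$ is given by \eqref{eq:iso} with $\lambda\ge0$, then $g_\infty=g_{\rm flat}$.
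\item[(ii)] For every $Q_b$ of the form \eqref{eq:iso} there is $\gamma_0>0$ such that $g_\gamma(\xi)<g_{\rm flat}(\xi)$ whenever $0\le\gamma<\gamma_0$ and $\frac\mu2|\xi|^2=\kappa_b$.
\item[(iii)] There is a positive definite $Q_b$ for which $g_\infty\neq g_{\rm flat}$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $t=h$, then $\gamma=\infty$. Theorems~\ref{theo:main}(i) and \ref{theo:law}(i) then give the lower bound conjectured in \cite{BH}, for $\lambda\ge0$. The film may be anisotropic, and the displacements need not be bounded.
\item By Lemma~\ref{lem:film}, sequences of bounded energy whose rescalings are bounded in $L^1(\Omega)$ are compact in measure, and their strains converge weakly in $L^2$. Thus a prestress term $\int_\Omega T:e(u)'\dd x$ with $T\in L^2(\Omega;\R^{2\times2})$ can be added to both $\E_h$ and $\E$.
\end{enumerate}
\end{remark}

\section{The bonding layer}\label{sec:layer}

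We first collect the properties of \eqref{eq:B}. A change of variables gives
\begin{equation}\label{eq:scaling}
\B_t(f,x'+sA)=s^2\,\B_{t/s}\big(f(x'+s\,\cdot),A\big).
\end{equation}

\begin{lemma}\label{lem:B}
There are $c,C>0$, depending only on $Q_b$ and $\kappa_b$, such that the following holds.
\begin{itemize}
\item[(a)] $\int_A\min\{c f_3^2,\kappa_b\}\dd x'\le\B_t(f,A)\le\kappa_b|A|$.
\item[(b)] If $q_1,\dots,q_N\subset A$ are disjoint open squares, then
\[
\sum_i\B_t(f,q_i)\le\B_t(f,A)\le\sum_i\big(\B_t(f,q_i)+\kappa_bt\,\Hm^1(\partial q_i)\big)+\kappa_b\Big|A\setminus\bigcup_iq_i\Big| .
\]
\item[(c)] $|\B_t(f,A)-\B_t(\tilde f,A)|\le\kappa_b|\{f\neq\tilde f\}|$.
\item[(d)] For $z\in H^1(A\times(0,1);\R^3)$,
\[
\big|\B_t(f+z(\cdot,0),A)-\B_t(f,A)\big|\le C|A|^{1/2}\big(\|z\|_{L^2}+\|\partial_3z\|_{L^2}+t\|\nabla'z\|_{L^2}\big).
\]
\item[(e)] If $z_k\rightharpoonup z$ in $H^1(A\times(0,1);\R^3)$, then $\B_t(z(\cdot,0),A)\le\liminf_k\B_t(z_k(\cdot,0),A)$.
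\end{itemize}
\end{lemma}

\begin{proof}
(a) The upper bound follows by taking $\phi=0$. For the lower bound, consider the $x'$ for which the segment $\{x'\}\times(-t,0)$ meets $J_\phi$ or one of the two boundary conditions fails. Their measure is at most the factor multiplying $\kappa_b$ in \eqref{eq:B}. For almost every other $x'$, slicing gives $t\int_{-t}^0e_{33}(\phi)^2\dd x_3\ge f_3(x')^2$.

(b) The first inequality follows by restricting a competitor. For the second, we glue competitors on the $q_i$ and extend by zero. Assertion (c) is immediate.

(d) We add $(1+x_3/t)\,z(x',-x_3/t)$ to a competitor for $f$. This leaves the surface terms unchanged. By the triangle inequality, $\B_t^{1/2}$ increases by at most a constant times the sum of the three norms. We exchange the roles of the two boundary values and use $\B_t\le\kappa_b|A|$.

(e) We extend almost optimal competitors by $z_k$ above the layer and by $0$ below it, and apply \eqref{eq:CC}. The limit equals $z$ above and $0$ below the layer. Its restriction to the layer is a competitor with the required energy.
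\end{proof}

We will repeatedly use the following consequence of (a), which holds for any thicknesses $t_k$:
\begin{equation}\label{eq:large}
|f_{k,3}|\to\infty\text{ in measure on }A\quad\Longrightarrow\quad\B_{t_k}(f_k,A)\to\kappa_b|A| .
\end{equation}
It applies, along a subsequence, if $f_{k,3}$ is the sum of an unbounded sequence of affine functions and a sequence that is bounded in $L^2$.

The next lemma shows that the cell problem can be restricted to the class $\mathcal Z=\R+C_c^\infty(Y)$. Functions in $\mathcal Z$ will be extended periodically.

\begin{lemma}\label{lem:cell}
The limit in \eqref{eq:g} exists, and
\begin{equation}\label{eq:g-inf}
g_\gamma(\xi)=\inf\big\{I_{\gamma,\delta}(\xi,\zeta)+4\kappa_b\delta:\ \delta>0,\ \zeta\in\mathcal Z\big\}.
\end{equation}
The functions $m_{\gamma,\delta}$ and $g_\gamma$ take values in $[0,\kappa_b]$ and are Lipschitz continuous, uniformly in $\gamma$ and $\delta$.
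\end{lemma}

\begin{proof}
The last assertion follows from Lemma~\ref{lem:B}(a) and (d). Let $g$ be the right hand side of \eqref{eq:g-inf}, so that $g\le\kappa_b$. By (d) and density, $g$ does not change if $\zeta\in H^2_0(Y)$ is also allowed.

Fix $\delta>0$, $\zeta\in\mathcal Z$ and a square $q$. We apply (b) to the periodicity cells of $\zeta(\delta\,\cdot/t)$ that are contained in $q$. With \eqref{eq:scaling} this gives
\begin{equation}\label{eq:periodic}
\limsup_{t\to0}\B_t\big((\xi,\zeta(\delta\,\cdot/t)),q\big)\le|q|\,\big(\B_\delta((\xi,\zeta),Y)+4\kappa_b\delta\big).
\end{equation}
The bending term in $I_{\gamma,t}(\xi,\zeta(\delta\,\cdot/t))$ converges to the one in $I_{\gamma,\delta}(\xi,\zeta)$. Taking $q=Y$ we obtain $\limsup_{t\to0}m_{\gamma,t}(\xi)\le g$.

For the converse, let $\delta\to0$ along a sequence, and let $\zeta_\delta\in H^2(Y)$ be such that $I_{\gamma,\delta}(\xi,\zeta_\delta)$ has a finite limit $\ell$. We show that $\ell\ge g$, passing to subsequences when needed. Fix $\eps>0$ and $\varphi\in C^\infty_c(Y;[0,1])$ with $|\{\varphi\neq1\}|<\eps$.
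\medskip

\noindent{\bf The case $\gamma=0$.} Since $\varphi\zeta_\delta\in H^2_0(Y)$, property (c) gives $g\le\ell+\kappa_b\eps$.
\medskip

\noindent{\bf The case $\gamma=\infty$.} Here $\zeta_\delta$ is affine. If the sequence is unbounded, then $\ell=\kappa_b\ge g$ by \eqref{eq:large}. Otherwise we divide $Y$ into $k^2$ equal squares. After rescaling one of them to $Y$, the function $\zeta_\delta$ differs from a constant by an affine function of norm at most $C/k$. By (b), \eqref{eq:scaling} and (d), for $k\delta\le1$,
\[
\B_\delta((\xi,\zeta_\delta),Y)\ge\inf_{c\in\R}\B_{k\delta}((\xi,c),Y)-\frac Ck\ge g-4\kappa_bk\delta-\frac Ck .
\]
We let $\delta\to0$ and then $k\to\infty$.
\medskip

\noindent{\bf The case $0<\gamma<\infty$.} The Hessians of $Z_\delta=\delta^2\zeta_\delta$ are bounded in $L^2$. So $Z_\delta$ is the sum of an affine function and a function bounded in $H^2$. If the affine parts are unbounded, \eqref{eq:large} gives $\ell\ge\kappa_b$. Otherwise $Z_\delta\rightharpoonup Z$ in $H^2(Y)$, with strong convergence in $H^1(Y)$ and in $C(\overline Y)$. We set
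\[
\tilde\zeta_\delta=\delta^{-2}\varphi\,(Z_\delta-Z)\in H^2_0(Y).
\]
The strong convergence in $H^1$ and the weak convergence in $H^2$ give
\[
\delta^4\int_YQ_2(\nabla^2\tilde\zeta_\delta)\le\int_YQ_2(\nabla^2Z_\delta-\nabla^2Z)+o(1)\le\int_YQ_2(\nabla^2Z_\delta)+o(1).
\]
Divide $Y$ into equal squares, so small that those on which $Z$ has no zero cover the open set $\{Z\neq0\}$ up to measure $\eps$. On such a square $q$, \eqref{eq:large} and (a) yield
\[
\B_\delta((\xi,\tilde\zeta_\delta),q)\le\kappa_b|q|=\B_\delta((\xi,\zeta_\delta),q)+o(1).
\]
On the union of the other squares, $\tilde\zeta_\delta=\zeta_\delta$ outside a set of measure $2\eps$. By (b) and (c),
\[
I_{\gamma,\delta}(\xi,\tilde\zeta_\delta)\le I_{\gamma,\delta}(\xi,\zeta_\delta)+2\kappa_b\eps+o(1).
\]
Hence $g\le\ell+2\kappa_b\eps$.
\end{proof}

\section{Compactness}\label{sec:compactness}

The macroscopic behavior of the film is known from \cite{BH,AT}. We record it in the form that we need.

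\begin{lemma}[\cite{AT}]\label{lem:film}
Suppose $\sup_h\F_h(v_h,\omega)<\infty$. If the rescalings $u_h$ are bounded in $L^1(\Omega)$, a subsequence converges in measure. If $u_h\to u$ in measure, then $u\in KL(\Omega)$, $e(u_h)\rightharpoonup e(u)$ in $L^2(\Omega)$, and
\[
\Hm^2(J_u)\le\liminf_{h\to0}h^{-1}\Hm^2\big(J_{v_h}\cap(\omega\times(0,h))\big).
\]
\end{lemma}

This says nothing about vertical displacements of order one, since $u_{h,3}=hv_{h,3}$. To capture them we use a separate rigid motion on each cell of a tiling, as in \cite[Section~4]{SS}. Let $h\le s\le1$ and $\Lambda\ge1$. We call a square $q=x_q+sY\subset\omega$ \emph{$\Lambda$-good} for $v$ if
\[
\F_h(v,q)\le\Lambda s^2 .
\]
In a tiling, at most $\F_h(v,\omega)/(\Lambda s^2)$ squares fail to be $\Lambda$-good.

\begin{lemma}\label{lem:block}
Let $q$ be $\Lambda$-good for $v$. Let $u$ be the rescaling of $v$ and let $f$ be the trace of $v$ on $\{x_3=0\}$ from above. There are an affine map $a:\hat Y\to\R^2$, an affine function $\alpha:Y\to\R$, a map $z\in H^1(\hat Y;\R^3)$ and sets $G\subset\hat Y$, $G'\subset Y$ such that
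\[
\|z\|_{H^1}\le C,\qquad|G|+|G'|\le Cs,\qquad\|e(z)e_3\|_{L^2(\hat Y\setminus G)}\le Ch/s .
\]
Moreover, for a.e.\ $y\in\hat Y\setminus G$,
\begin{equation}\label{eq:block-u}
\begin{split}
u(x_q+sy',y_3)&=\big(a(y)+sz'(y),\ h\alpha(y')+s^2z_3(y)\big),\\
e(u)'(x_q+sy',y_3)&=e(z)'(y),
\end{split}
\end{equation}
and for a.e.\ $y'\in Y\setminus G'$,
\begin{equation}\label{eq:block-f}
f(x_q+sy')=\Big(a(y',0)+sz'(y',0),\ \alpha(y')+\frac{s^2}{h}z_3(y',0)\Big).
\end{equation}
The constant $C$ depends only on $\Lambda$, $Q_f$ and $\kappa_f$.
\end{lemma}

\begin{proof}
Define $V\in GSBD^2(\hat Y)$ by $V(y)=(v',\frac hsv_3)(x_q+sy',hy_3)$. At corresponding points, for $i=1,2$,
\[
e(V)'=s\,e(v)',\qquad e_{i3}(V)=h\,e_{i3}(v),\qquad e_{33}(V)=\frac{h^2}{s}e_{33}(v).
\]
Since $q$ is good, the mean of $|e(v)|^2$ over $q\times(0,h)$ is bounded. Hence $\|e(V)\|_{L^2}\le Cs$ and $\|e(V)e_3\|_{L^2}\le Ch$. The change of variables multiplies areas by at most $(sh)^{-1}$, so $\Hm^2(J_V)\le Cs$.

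Let $\tilde V$ and $G$ be given by \eqref{eq:CCS}, and let $G'=\{y'\in Y:(y',0)\in\partial^*G\}$. By the classical Korn inequality, $\tilde V=r+sz$ with a rigid motion $r$ and $\|z\|_{H^1}\le C$. The component $r_3$ does not depend on $y_3$. All assertions follow with $a=r'$ and $\alpha=\frac shr_3$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We prove Theorem~\ref{theo:main}(i). We may assume that $\E_h(v_h)$ has a finite limit, so that $u\in KL(\Omega)$ by Lemma~\ref{lem:film}. Let $f_h$ be the trace of $v_h$ on $\{x_3=0\}$ from above.
\medskip

\noindent{\bf The tiling.} If $\gamma<\infty$, we fix $\delta\in(0,1)$ and put $s=t/\delta$. If $\gamma=\infty$, we choose $s=s_h$ with
\[
\max\{t,h\}\ll s\ll\sqrt h
\]
and put $\delta=\delta_h=t/s\to0$. In both cases $s\to0$ and $h/s\to0$. Let $q_h(x')$ be the square of the grid $s\Z^2$ that contains $x'$. If $q=q_h(x')\subset\omega$, we define
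\begin{align*}
\theta_h(x')&=s^{-2}\Big(\B_t(f_h,q)+\int_{q\times(0,1)}Q_2\big(e(u_h)'-e(u)'\big)\dd y\Big),\\
\Theta_h(x')&=s^{-2}\F_h(v_h,q),\\
D_h(x')&=s^{-2}\int_{q\times(0,1)}\min\{1,|u_h(y)-u(x',y_3)|\}+|e(u)(y)-e(u)(x',y_3)|^2\dd y .
\end{align*}
Otherwise the three functions are set to zero.

We have $Q_f(E)\ge Q_2(E')$ and, by weak convergence,
\[
\int_\Omega Q_2(e(u_h)')=\int_\Omega Q_2(e(u)')+\int_\Omega Q_2\big(e(u_h)'-e(u)'\big)+o(1).
\]
Lemmas~\ref{lem:film} and \ref{lem:B}(b) therefore give
\begin{equation}\label{eq:split}
\lim_{h\to0}\E_h(v_h)\ge\F(u)+\liminf_{h\to0}\int_\omega\theta_h\dd x' .
\end{equation}
Furthermore $\int_\omega\Theta_h\le C$. Since $u_h\to u$ in measure and translations are continuous both in measure and in $L^2$, we have $\int_\omega D_h\to0$. We pass to a subsequence along which $D_h\to0$ a.e.
\medskip

\noindent{\bf Estimates on good squares.} Fix $x'\in\omega$ with $D_h(x')\to0$. If $w(x')=0$, we also require that $\nabla w(x')=0$ and $e(\nabla w)(x')=0$, which holds a.e.\ on $\{w=0\}$. Put $\xi=\bar u(x')$ and
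\[
p(x')=\begin{cases}
\kappa_b&\text{if }w(x')\neq0,\\
m_{\gamma,\delta}(\xi)&\text{if }w(x')=0\text{ and }\gamma<\infty,\\
g_\infty(\xi)&\text{if }w(x')=0\text{ and }\gamma=\infty.
\end{cases}
\]
We claim that
\begin{equation}\label{eq:claim}
\liminf\theta_h(x')\ge p(x')\quad\text{along every subsequence on which $\Theta_h(x')$ is bounded.}
\end{equation}

We may assume that $\theta_h(x')$ converges in $[0,\infty]$ along this subsequence. The squares $q_h(x')$ are $\Lambda$-good for a fixed $\Lambda$. Let $a_h,\alpha_h,z_h,G_h,G'_h$ be given by Lemma~\ref{lem:block}, and set
\[
\zeta_h=\alpha_h+\frac{s^2}{h}z_{h,3}(\cdot,0).
\]
From $D_h(x')\to0$ and \eqref{eq:block-u} we see that $(a_h,h\alpha_h)$ converges in measure on $\hat Y$ to the map $y\mapsto u(x',y_3)$. All these maps are affine, so the convergence holds in $C^1$.

If $w(x')\neq0$, then $h\zeta_h\to w(x')$ in $L^2(Y)$. Thus $|\zeta_h|\to\infty$ in measure, and \eqref{eq:claim} follows from \eqref{eq:block-f}, \eqref{eq:scaling} and \eqref{eq:large}.

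Now let $w(x')=0$. Then $a_h+sz_h'\to\xi$ in $H^1(\hat Y;\R^2)$. By \eqref{eq:block-f}, \eqref{eq:scaling} and Lemma~\ref{lem:B}(c),(d),
\begin{equation}\label{eq:reduced}
s^{-2}\B_t(f_h,q_h(x'))=\B_\delta\big((\xi,\zeta_h),Y\big)+o(1).
\end{equation}
There are three cases.
\smallskip

\noindent{\em 1:} Let $\gamma=\infty$. Then $s^2/h\to0$. By (d) we may replace $\zeta_h$ in \eqref{eq:reduced} by the affine function $\alpha_h$. The right hand side is then at least $m_{\infty,\delta_h}(\xi)+o(1)$, which tends to $g_\infty(\xi)$.
\smallskip

\noindent{\em 2:} Let $\gamma=0$. For fixed $h$, the function $\zeta_h$ is the trace of a function in $H^1(\hat Y)$. We approximate the latter by smooth functions and use (d). This gives $\B_\delta((\xi,\zeta_h),Y)\ge m_{0,\delta}(\xi)$.
\smallskip

\noindent{\em 3:} Let $0<\gamma<\infty$. Then $s^2/h\to(\gamma\delta^2)^{-1}$. If $(\alpha_h)$ is unbounded, \eqref{eq:large} gives the lower bound $\kappa_b\ge p(x')$. Otherwise we may assume that $\alpha_h\to\alpha$ and $z_h\rightharpoonup z$ in $H^1(\hat Y;\R^3)$. Since $|G_h|\to0$,
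\[
\chi_{\hat Y\setminus G_h}\,e(z_h)\rightharpoonup e(z)\quad\text{in }L^2(\hat Y).
\]
As $h/s\to0$, it follows that $e(z)e_3=0$. Hence $z_3$ does not depend on $y_3$, it lies in $H^2(Y)$, and $z'=\bar z(y')-(y_3-\frac12)\nabla z_3(y')$ for some $\bar z\in H^1(Y;\R^2)$.

Because $D_h(x')\to0$, the restriction of $e(u)'$ to $q_h(x')\times(0,1)$, rescaled to $\hat Y$, converges in $L^2$ to the constant $M=e(\bar u)(x')$. By \eqref{eq:block-u} and weak lower semicontinuity, the lower limit of the second term in $\theta_h(x')$ is at least
\[
\int_{\hat Y}Q_2(e(z)'-M)\dd y\ge\frac1{12}\int_YQ_2(\nabla^2z_3)\dd y'=\frac{\gamma^2\delta^4}{12}\int_YQ_2(\nabla^2\zeta)\dd y',
\]
where $\zeta=\alpha+(\gamma\delta^2)^{-1}z_3$. By Lemma~\ref{lem:B}(e), the lower limit of \eqref{eq:reduced} is at least $\B_\delta((\xi,\zeta),Y)$. The sum of the two bounds is $I_{\gamma,\delta}(\xi,\zeta)\ge m_{\gamma,\delta}(\xi)$. This proves \eqref{eq:claim}.
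\medskip

\noindent{\bf Conclusion.} By \eqref{eq:claim}, for every $\eps>0$ we have $\liminf_h(\theta_h+\eps\Theta_h)\ge p$ a.e.\ in $\omega$. Fatou's lemma gives
\[
\liminf_{h\to0}\int_\omega\theta_h\dd x'\ge\int_\omega p\dd x'-C\eps .
\]
We insert this in \eqref{eq:split} and let $\eps\to0$. If $\gamma=\infty$, the proof is complete. If $\gamma<\infty$, we let $\delta\to0$ and use dominated convergence.\hfill$\Box$

\section{The upper bound}\label{sec:upper}

We prove Theorem~\ref{theo:main}(ii). Let $u\in KL(\Omega)$ and $\eps\in(0,1)$. By part (i) and a diagonal argument, it suffices to find $v_h$ with $\|u_h-u\|_{L^\infty}\to0$ and $\limsup_h\E_h(v_h)\le\E(u)+C\eps$, where $C$ does not depend on $\eps$.
\medskip

\noindent{\bf The vertical corrector.} Choose $\hat u\in C^1(\R^2;\R^2)$ with $|\{x'\in\omega:\hat u\neq\bar u\}|<\eps$. Then choose disjoint open squares $q_1,\dots,q_N\subset\omega$ and vectors $\xi_i\in\R^2$ such that
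\[
\Big|\{w=0\}\,\triangle\,\bigcup_iq_i\Big|<\eps,\qquad|\hat u-\xi_i|\le\eps\quad\text{on }q_i .
\]
By Lemma~\ref{lem:cell} there are $\delta_i>0$ and $\zeta_i\in\mathcal Z$ with
\begin{equation}\label{eq:choice}
I_{\gamma,\delta_i}(\xi_i,\zeta_i)+4\kappa_b\delta_i\le g_\gamma(\xi_i)+\eps .
\end{equation}
Take $\varphi_i\in C_c^\infty(q_i;[0,1])$ with $\sum_i|q_i\cap\{\varphi_i\neq1\}|<\eps$, and set
\[
\rho_h(x')=\sum_i\varphi_i(x')\,\zeta_i(\delta_ix'/t),\qquad N_h(x)=-(x_3-\tfrac12)\,h\nabla^2\rho_h(x').
\]
If $\gamma=\infty$, the $\zeta_i$ are constant and $\rho_h$ does not depend on $h$. If $\gamma<\infty$, then $h\le Ct^2$. In both cases $\rho_h$ and $h\nabla^2\rho_h$ are uniformly bounded, while $h\nabla\rho_h$ and $h^2\nabla^3\rho_h$ tend to zero uniformly. By periodicity, $N_h\rightharpoonup0$ in $L^2(\Omega)$ and
\begin{equation}\label{eq:Nh}
\limsup_{h\to0}\int_\Omega Q_2(N_h)\dd x\le\sum_i|q_i|\,\frac{\gamma^2\delta_i^4}{12}\int_YQ_2(\nabla^2\zeta_i)\dd y' .
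\end{equation}

\noindent{\bf The film.} Let $M\in C^\infty(\overline\Omega;\R^{2\times2}_{\rm sym})$ satisfy $\|M-e(u)'\|_{L^2}\le\eps$. With the linear map $b$ from the definition of $Q_2$, put $d_h(x)=\int_0^{x_3}b(M+N_h)(x',r)\dd r$. For $x\in\Omega$ we define
\[
v_h(x',hx_3)=\Big(u'(x)-(x_3-\tfrac12)h\nabla\rho_h(x'),\ \frac{w(x')}{h}+\rho_h(x')\Big)+h\,d_h(x).
\]
The difference $u_h-u$ is smooth and tends to zero uniformly. In particular, the jump set of $v_h$ in the film is $S_u\times(0,h)$. Since $h\nabla'd_h\to0$ uniformly,
\[
e(v_h)(x',hx_3)=e(u)'+N_h+b(M+N_h)\odot e_3+o(1)
\]
with a uniform error. By minimality of $b(F)$,
\[
Q_f\big(F+(b(F)+\beta)\odot e_3\big)=Q_2(F)+Q_f(\beta\odot e_3)\qquad\text{for all }\beta\in\R^3 .
\]
We use this with $F=e(u)'+N_h$ and $\beta=b(M-e(u)')$. As $N_h\rightharpoonup0$, we obtain
\begin{equation}\label{eq:ub-film}
\limsup_{h\to0}\F_h(v_h,\omega)\le\F(u)+\limsup_{h\to0}\int_\Omega Q_2(N_h)\dd x+C\eps^2 .
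\end{equation}

\noindent{\bf The layer.} At points of approximate continuity of $\bar u$, $w$ and $\nabla w$, the trace of $v_h$ on $\{x_3=0\}$ is
\[
f_h=\Big(\bar u+\tfrac12\nabla w+\tfrac h2\nabla\rho_h,\ \frac wh+\rho_h\Big).
\]
Recall that $\nabla w=0$ a.e.\ on $\{w=0\}$. Outside a set of total measure at most $3\eps$ we therefore have
\[
f_h=\big(\xi_i,\zeta_i(\delta_i\,\cdot/t)\big)+z_{i,h}\quad\text{on }q_i,\qquad z_{i,h}=\big(\hat u-\xi_i+\tfrac h2\nabla\rho_h,\,0\big).
\]
For small $h$, $|z_{i,h}|+t|\nabla z_{i,h}|\le2\eps$ on $q_i$. Lemma~\ref{lem:B}(b),(c),(d) and \eqref{eq:periodic} now give
\begin{equation}\label{eq:ub-layer}
\limsup_{h\to0}\B_t(f_h,\omega)\le\sum_i|q_i|\big(\B_{\delta_i}((\xi_i,\zeta_i),Y)+4\kappa_b\delta_i\big)+\kappa_b|\{w\neq0\}|+C\eps .
\end{equation}

We define $v_h$ in the layer as a competitor that realizes $\B_t(f_h,\omega)$ up to $\eps$, and put $v_h=0$ in the substrate. Combining \eqref{eq:choice}--\eqref{eq:ub-layer},
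\[
\limsup_{h\to0}\E_h(v_h)\le\F(u)+\sum_i|q_i|\,g_\gamma(\xi_i)+\kappa_b|\{w\neq0\}|+C\eps .
\]
Since $g_\gamma$ is bounded and Lipschitz continuous, the sum is at most $\int_{\{w=0\}}g_\gamma(\bar u)\dd x'+C\eps$.\hfill$\Box$

\section{The debonding law}\label{sec:law}

It remains to prove Theorem~\ref{theo:law}. Part (i) rests on the following estimate.

\begin{lemma}\label{lem:slice}
Suppose $Q_b(E)\ge\mu|E|^2$ for all $E$. Then, for all $\eta\in\R^3$ and $\delta>0$,
\[
\B_\delta(\eta,Y)\ge(1-3\delta)\min\Big\{\frac\mu2|\eta|^2,\kappa_b\Big\}.
\]
\end{lemma}

\begin{proof}
Extend a competitor $\phi$ by $\eta$ above the layer and by $0$ below it. Let $J$ be the jump set of the extension. The surface term in \eqref{eq:B} then equals $\kappa_b\Hm^2(J)$.

Choose a plane that contains $\eta$ and $e_3$, and an orthonormal basis $\tau_1,\tau_2$ of this plane with
\[
(\eta\cdot\tau_1)^2=(\eta\cdot\tau_2)^2=\tfrac12|\eta|^2,\qquad p_i:=\tau_i\cdot e_3\ge0 .
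\]
Then $p_1^2+p_2^2=1$.

Suppose $p_i>0$. A line parallel to $\tau_i$ crosses the slab $\{-\delta<x_3<0\}$ in a segment of length $\delta/p_i$. Consider the lines for which both ends of this segment lie over $Y$. Their lower ends fill a set of area at least $1-2\delta/p_i$, so they have measure at least $p_i-2\delta$ in $\tau_i^\perp$. On almost every such line that misses $J$, the function $\phi\cdot\tau_i$ is absolutely continuous and passes from $0$ to $\eta\cdot\tau_i$. By the Cauchy-Schwarz inequality, the integral of $(\tau_i\cdot e(\phi)\tau_i)^2$ over the segment is at least $p_i|\eta|^2/(2\delta)$. Therefore
\[
\delta\int(\tau_i\cdot e(\phi)\tau_i)^2\dd x\ge\frac{|\eta|^2}{2}\,p_i\Big(p_i-2\delta-\int_J|\nu\cdot\tau_i|\dd\Hm^2\Big).
\]
This also holds if $p_i=0$.

We add the two inequalities. Since $\tau_1,\tau_2$ are orthonormal,
\[
\sum_i(\tau_i\cdot E\tau_i)^2\le|E|^2,\qquad\sum_ip_i|\nu\cdot\tau_i|\le1,\qquad2(p_1+p_2)\le3 .
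\]
It follows that
\[
\delta\int Q_b(e(\phi))\dd x\ge\frac\mu2|\eta|^2\big(1-3\delta-\Hm^2(J)\big)_+ .
\]
Adding $\kappa_b\Hm^2(J)$ gives the assertion.
\end{proof}

For (ii) and (iii) we construct displacements $\phi$ on $\R^2\times(-1,0)$ that are periodic in one horizontal direction and constant in the other. Their trace at the top is $(\xi,\zeta)$ with $\zeta$ Lipschitz. Testing \eqref{eq:g} with $\phi(\cdot/\delta)$ and using Lemma~\ref{lem:B}(d) to smooth $\zeta$, we see that $g_0(\xi)$ is at most the energy of $\phi$ per unit area. If $\zeta$ is constant, the same holds for $g_\infty(\xi)$.

\begin{proof}[Proof of Theorem~\ref{theo:law}]
\noindent{\bf (i) Flat cracks are optimal.} For $\gamma=\infty$, only constant functions $\zeta=c$ have finite energy in \eqref{eq:g-inf}. We apply Lemma~\ref{lem:slice} with $\eta=(\xi,c)$. Since $|\eta|\ge|\xi|$, it gives $g_\infty\ge g_{\rm flat}$. The converse inequality is \eqref{eq:flat}.
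\medskip

\noindent{\bf (ii) Rotated segments.} We use horizontal coordinates in which $\xi=(a,0)$, with $a>0$ and $\frac\mu2a^2=\kappa_b$. Let $L>1$ and
\[
\zeta(x_1)=-ax_1\Big(1+\frac{x_1}{L}\Big)\Big(1+\frac{2x_1}{L}\Big)\qquad\text{for }-L\le x_1\le0 .
\]
At both endpoints $\zeta=0$ and $\partial_1\zeta=-a$, and $|\partial_1^2\zeta|\le6a/L$ throughout. We define
\[
\phi^0(x)=\begin{cases}
\big(a-x_3\,\partial_1\zeta(x_1),\ 0,\ \zeta(x_1)\big)&\text{if }-L\le x_1\le0,\\
\big(a(1+x_3),\ 0,\ 0\big)&\text{if }0\le x_1\le1,
\end{cases}
\]
and extend it with period $L+1$. This map is continuous in the layer, and its horizontal part equals $\xi$ at the top. On $-L<x_1<0$ it is detached from the substrate and has strain of order $1/L$. On $0<x_1<1$ it is attached and has elastic energy density $\kappa_b$.

Choose $\psi\in C_c^\infty((-1,1)\times(-1,0))$ with $\int_{-1}^0\psi(0,x_3)\dd x_3=1$, and add $\eps\psi(x_1,x_3)e_3$ to $\phi^0$ in each period. The cracks and traces do not change. On the attached part, the term of first order in $\eps$ is
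\[
\eps\mu a\int_{-1}^0\int_0^1\partial_1\psi\dd x_1\dd x_3=-\eps\mu a .
\]
The energy of one period is thus at most
\[
\kappa_b(L+1)-\eps\mu a+C\eps^2+\frac CL ,
\]
with $C$ independent of $\eps$ and $L$. Taking $\eps$ small and then $L$ large, we obtain $g_0(\xi)<\kappa_b=g_{\rm flat}(\xi)$.

By \eqref{eq:g-inf}, $g_\gamma\to g_0$ pointwise as $\gamma\to0$. The convergence is uniform on the circle $\frac\mu2|\xi|^2=\kappa_b$, because the $g_\gamma$ are uniformly Lipschitz. This gives $\gamma_0$.
\medskip

\noindent{\bf (iii) Oblique cracks.} Let $\tau_\pm=(e_1\pm e_3)/\sqrt2$ and
\[
Q_b(E)=(\tau_+\cdot E\tau_+)^2+(\tau_-\cdot E\tau_-)^2+\eps|E|^2 .
\]
Take $\xi=(a,0)$ with $a^2=2\kappa_b$. Then $Q_b((\xi,c)\odot e_3)\ge\frac12(a^2+c^2)\ge\kappa_b$ for all $c$, so $g_{\rm flat}(\xi)=\kappa_b$.

Let $\vartheta$ be a Lipschitz function supported in $[0,\frac54]$ with $\sum_{k\in\Z}\vartheta(\cdot-k)=1$. With $\eta=(a,0,a)$, we set
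\[
\phi(x)=\eta\sum_{k\in\Z}\vartheta(x_1-x_3-k)\,\chi_{\{x_1+x_3>k\}} .
\]
Then $\phi=\eta$ on $\{x_3=0\}$ and $\phi=0$ on $\{x_3=-1\}$. The strain of $\phi$ is a bounded multiple of $\tau_+\odot\tau_-$, so $Q_b(e(\phi))\le C\eps$. In the $(x_1,x_3)$-plane there is one crack per unit length, and it has length $\frac58\sqrt2<1$. Hence
\[
g_\infty(\xi)\le\tfrac58\sqrt2\,\kappa_b+C\eps<\kappa_b
\]
if $\eps$ is small.
\end{proof}

\end{document}
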